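\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatement}{Restatement of Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\intercal}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\smin}{s_{\min}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
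\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Nearly Optimal Eigenvector Condition Numbers\\ under Real Ginibre Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a real $n\times n$ matrix $A$ with $\|A\|\le1$ and a noise level $\gamma\in(0,1)$, and let $G_n$ have independent real $N(0,1/n)$ entries. We prove that, with probability $0.99$, the matrix $A+\gamma G_n$ has eigenvector condition number $O(n\log^2 n/\gamma)$ and eigenvalue condition numbers $O(n^{3/4}\log^{3/2}n/\gamma)$. The first bound is optimal up to the logarithm: for $2^{-n/4}\le\gamma\le n^{-2}$ we exhibit an $A$ for which the eigenvector condition number is $\Omega(n/\gamma)$.

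Banks, Garza-Vargas, Kulkarni and Srivastava obtained $O(n^3/\gamma^{3/2})$ for this model, and later bounds stop at $n^{3/2}/\gamma$, even for complex noise. Our bound contains no factor $\log(1/\gamma)$, so it also gives Davies' conjecture over the reals in its exact form. The proof finds a deterministic length scale that governs both the size of the overlaps and the angles between eigenvectors, and that cancels when the two are combined.
\end{abstract}

\section{Introduction}

Let $X$ be an $n\times n$ matrix with distinct eigenvalues $\lambda_1,\dots,\lambda_n$ and unit right and left eigenvectors $v_i$ and $w_i$. Its \emph{eigenvalue condition numbers}, whose squares are the diagonal \emph{overlaps}, and its \emph{eigenvector condition number} are
\[
 \kappa_i=\kappa(\lambda_i):=\frac1{|w_i^*v_i|},\qquad
 \kappa_V(X):=\inf\{\|V\|\|V^{-1}\|: V^{-1}XV\text{ is diagonal}\}.
\]
They control the sensitivity of the spectrum and the accuracy lost in computing with a diagonalization. Neither is bounded over matrices of norm one, but a small random perturbation makes both polynomial. The main theorem of Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS20} shows that real noise suffices: if $A$ is real, $\|A\|\le 1$, and $\bG_n$ is a real Ginibre matrix, then $\kappa_V(A+\gamma\bG_n)=O(n^3/\gamma^{3/2})$ with probability $0.99$. We determine the correct powers of $n$ and $\gamma$.

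The earlier bounds known to us all pass through the inequality $\kappa_V^2\le n\sum_i\kappa_i^2$. For a Ginibre matrix the sum has order $n^2$, so this route cannot give less than $n^{3/2}$. The loss comes from treating the eigenvectors as if they were all parallel. We work instead with the matrix $S=\sum_i\kappa_iv_iv_i^*$, whose norm controls $\kappa_V$ and satisfies
\begin{equation}\label{eq:intro}
 \|S\|^2\le\sum_j\kappa_j^2\sum_i|\langle v_i,v_j\rangle|^2 .
\end{equation}
For general $A$ the eigenvectors may indeed be nearly parallel, but then the overlaps are smaller. To express this we attach to $A$ and $\gamma$ a deterministic length scale $\ell(z)$. Up to logarithms and a correction near the real line, we show that the ill-conditioned eigenvalues satisfy
\begin{equation}\label{eq:intro2}
 |\langle v_i,v_j\rangle|\lesssim\frac{\ell(\lambda_j)}{|\lambda_i-\lambda_j|}
 \qquad\text{and}\qquad
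 \E\sum_{\lambda_j\in\Omega}\kappa_j^2\,\ell(\lambda_j)^2\lesssim\frac{n}{\gamma^2}\,\leb(\Omega).
\end{equation}
When these are inserted in \eqref{eq:intro}, the scale $\ell$ cancels and about $n^2/\gamma^2$ remains.

\subsection{Results and Organization}

\emph{Notation.} Random matrices are set in boldface, $\|\cdot\|$ is the operator norm, and $\smin$ is the least singular value. The letters $C,c$ denote positive absolute constants that may change from line to line. Throughout, $n\ge2$. Unless stated otherwise, $\bG_n$ is a \emph{real Ginibre matrix}, with independent $N(0,1/n)$ entries.

\begin{theorem}[Eigenvector Condition Number]\label{thm:main}
Let $A\in\R^{n\times n}$ with $\|A\|\le1$, let $\gamma\in(0,1)$, and let $\eps\in(0,1/2]$. With probability at least $1-\eps-e^{-2n}$,
\[
 \kappa_V(A+\gamma\bG_n)\le \frac{C}{\eps}\cdot\frac{n}{\gamma}\,\log^2(n/\eps).
\]
\end{theorem}

Neither the power of $n$ nor the power of $\gamma$ can be lowered.

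\begin{theorem}[Lower Bound]\label{thm:lower}
For all sufficiently large $n$ there is $A\in\R^{n\times n}$ with $\|A\|\le1$ such that, for every $\gamma\in[2^{-n/4},n^{-2}]$,
\[
 \P\left[\kappa_V(A+\gamma\bG_n)\ge cn/\gamma\right]\ge0.99 .
\]
The same holds when $\bG_n$ is a complex Ginibre matrix.
\end{theorem}

Individual eigenvalues are better conditioned than the eigenbasis.

\begin{theorem}[Eigenvalue Condition Numbers]\label{thm:kappai}
In the setting of Theorem \ref{thm:main}, with probability at least $1-\eps-e^{-2n}$,
\[
 \max_i\kappa(\lambda_i)\le\frac{C}{\sqrt\eps}\cdot\frac{n^{3/4}}{\gamma}\,\log^{3/2}(n/\eps).
\]
\end{theorem}

For complex noise, a short separate argument gives a smaller power of the logarithm, although the logarithm then depends on $\gamma$.

\begin{theorem}[Complex Perturbations]\label{thm:complex}
Let $A\in\C^{n\times n}$ with $\|A\|\le1$, let $\gamma,\eps\in(0,1/2)$, and let $\bG_n$ be a complex Ginibre matrix with entries of variance $1/n$. With probability at least $1-\eps-3e^{-2n}$,
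\[
 \kappa_V(A+\gamma\bG_n)\le\frac{C}{\sqrt\eps}\cdot\frac n\gamma\,\sqrt{\log\frac{n}{\gamma\eps}} .
\]
\end{theorem}

\begin{corollary}[Davies' Conjecture over the Reals]\label{cor:davies}
If $A\in\R^{n\times n}$, $\|A\|\le1$ and $\delta\in(0,1)$, there is a real $E$ with $\|E\|\le\delta$ and $\kappa_V(A+E)\le Cn\log^2n/\delta$. Hence for every $\eta>0$,
\[
 \inf_{E\in\R^{n\times n}}\big(\eta\,\kappa_V(A+E)+\|E\|\big)\le C\sqrt{n\eta}\,\log n .
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\gamma=\delta/4$ and $\eps=1/2$, and note that $\P[\|\bG_n\|>4]\le e^{-2n}$. For the second claim, take $\delta=\sqrt{n\eta}\log n$ if this is less than $1$, and $E=-A$ otherwise.
\end{proof}

\begin{remark}[What Is Not Proved]
A factor $\log^2n$ separates Theorems \ref{thm:main} and \ref{thm:lower}, and we prove no lower bound matching Theorem \ref{thm:kappai}. Our proofs use Gaussianity. By conditioning, they extend to perturbations with an independent Ginibre summand, but not to all the absolutely continuous perturbations treated in \cite{BGKS20}.
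\end{remark}

Section \ref{sec:potential} defines $\ell$, and Sections \ref{sec:angles} and \ref{sec:density} prove the two estimates in \eqref{eq:intro2}. Theorem \ref{thm:main} is proved in Section \ref{sec:upper}, Theorems \ref{thm:kappai} and \ref{thm:complex} in Section \ref{sec:palm}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:questions} lists open questions.

\subsection{Related Work}

\paragraph{Eigenvector Condition Numbers.}
Davies \cite{Dav07} conjectured the second inequality of Corollary \ref{cor:davies} for complex $A$ and $E$, with an unspecified dependence on $n$. Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} proved it by showing that $\kappa_V=O(n^{3/2}/\gamma)$ under complex Ginibre noise. For real noise, Jain, Sah and Sawhney \cite{JSS} obtained $O(n^2\gamma^{-1}\sqrt{\log(n/\gamma)})$ concurrently with \cite{BGKS20}, which gives the real conjecture up to a factor $\log^{1/4}(1/\eta)$. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} proved $O(n^{3/2}\sqrt{\log n})$ for the real Ginibre matrix itself, and remarked that linear growth is expected (see \cite[p.~338]{TE}). Colbrook \cite{Col} recently found a deterministic perturbation, with larger exponents.

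\paragraph{Diagonal Overlaps.}
Erd\H{o}s and Ji \cite{EJ} proved nearly optimal bounds on sums of overlaps for general $A$ and real or complex entries with bounded density. At best, such bounds yield $n/\gamma$ for $\max_i\kappa_i$ and $n^{3/2}/\gamma$ for $\kappa_V$. For $A=0$, the law of a diagonal overlap was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{Fyo}, the latter also covering real eigenvalues of real matrices. The exponent $3/4$ in Theorem \ref{thm:kappai} is what a union bound over their tails gives.

\paragraph{Angles Between Eigenvectors.}
The decay $|\langle v_i,v_j\rangle|\lesssim n^{-1/2}|\lambda_i-\lambda_j|^{-1}$ was proved by Benaych-Georges and Zeitouni \cite{BZ} for invariant ensembles and, up to $n^{o(1)}$, by Cipolloni, Erd\H{o}s and Xu \cite{CEX} for i.i.d.\ matrices. The first estimate in \eqref{eq:intro2} is a substitute for arbitrary $A$ and arbitrarily small $\gamma$, where the scale $n^{-1/2}$ is no longer correct.

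\paragraph{Methods.}
Integrating over eigenpairs goes back to \cite{EKS,Ede}. Playing a determinant moment against a Gaussian integral over eigenvectors is central to the work of Maltsev and Osman \cite{MO}. Han \cite{Han} combines the Kac--Rice formula, row resampling and Jensen's formula for Gaussian band matrices. Counting transversal zeros by Taylor approximation and B\'ezout's theorem is Yomdin's method \cite{YC}. The column argument in Section \ref{sec:palm} adapts that of Sankar, Spielman and Teng \cite{SST}. The scalar reduction in Section \ref{sec:lower} is the usual Grushin problem for a Jordan block \cite{SV}.

\subsection{Probabilistic Preliminaries}

Write $\sigma=\gamma/\sqrt n$ and $\bX=A+\gamma\bG_n=A+\sigma\bW$, so that $\bW$ has standard Gaussian entries, and let $f(z)=\det(z-\bX)$. Almost surely the spectrum is simple and no eigenvector has first coordinate zero. Let
\[
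 \H=\{z:|z|<5,\ \Im z>0\},\qquad \cN=\{\|\bG_n\|\le4\}.
\]
Then $\P[\cN^c]\le e^{-2n}$ \cite{DS}, and $\|\bX\|\le1+4\gamma<5$ on $\cN$. Integrals $dz$ are with respect to planar Lebesgue measure.

We quote two estimates. By \cite[Proposition 6.3]{BGKS20},
\begin{equation}\label{eq:real}
 \E\sum_{\lambda_i\in(-5,5)}\kappa_i\le\frac{5n}\gamma .
\end{equation}
By \cite[Proposition 4.2]{JSS}, $\P[\cN,\ \smin(z-\bX)\le\eta]\le Cn^3\eta^2/(\gamma^2|\Im z|)$ for nonreal $z$ with $|z|\le3+12\gamma$. As $\eta\to0$, the set $\{z:\smin(z-\bX)\le\eta\}$ contains disks of radius $(1-o(1))\kappa_i\eta$ about the $\lambda_i$ \cite[Lemma 3.2]{BKMS}. Fatou's lemma therefore gives, for open $\Omega\subset\H$,
\begin{equation}\label{eq:crude}
 \E\Big[\one_\cN\sum_{\lambda_i\in\Omega}\kappa_i^2\Big]\le\frac{Cn^3}{\gamma^2}\int_\Omega\frac{dz}{\Im z}.
\end{equation}

We also use the Kac--Rice formula \cite[Chapter 6]{AW}. Let $q\in\{1,2\}$ with $2q\le n$. For $z=(z_a)_{a\le q}\in\H^q$ and $x=(x_a)_{a\le q}\in(\C^n)^q$, let $p(z,x)$ be the density at zero of $((\bX-z_a)x_a)_{a\le q}$. Normalize each $x_a$ to have first coordinate $1$. Then for Borel $\psi\ge0$,
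\begin{equation}\label{eq:KR}
 \E\sum\psi(z,x,\bX)=\iint p(z,x)\;\E\Big[\psi(z,x,\bX)\prod_a|f'(z_a)|^2\,\Big|\,\bX x_a=z_ax_a\text{ for all }a\Big]\,dx\,dz,
\end{equation}
where the sum is over ordered $q$-tuples of distinct eigenpairs with eigenvalues in $\H$. The equations are affine in $\bX$, so this is an instance of the coarea formula. The complex Jacobian of the $a$th equation is $\pm f'(z_a)$ by Cramer's rule, because $\mathrm{adj}(z_a-\bX)x_a=f'(z_a)x_a$. For $q=1$ the same formula holds over all of $\C$ when the noise is complex. It also holds for real eigenpairs of the real model, with $|f'(z)|$ in place of $|f'(z)|^2$.

Finally, we record the deterministic inequality behind \eqref{eq:intro}.

\begin{lemma}[Balanced Normalization]\label{lem:S}
Let $X$ have distinct eigenvalues. Put $S_\cI=\sum_{i\in\cI}\kappa_iv_iv_i^*$ and $S(X)=S_{\{1,\dots,n\}}$. Then $\kappa_V(X)^2\le\|S(X)\|\,\|S(X^\T)\|$, and
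\[
 \|S_\cI\|\le\sum_{i\in\cI}\kappa_i,\qquad \|S_\cI\|^2\le\sum_{j\in\cI}\kappa_j^2\sum_{i\in\cI}|\langle v_i,v_j\rangle|^2 .
\]
\end{lemma}
\begin{proof}
Let $V$ have columns $\sqrt{\kappa_i}\,v_i$. Up to phases, $V^{-1}$ has rows $\sqrt{\kappa_i}\,w_i^*$, and the $\bar w_i$ are right eigenvectors of $X^\T$. Hence $\|V\|^2=\|S(X)\|$ and $\|V^{-1}\|^2=\|S(X^\T)\|$. The second claim is the triangle inequality. For the third, use $\|S_\cI\|_F^2=\sum_{i,j}\kappa_i\kappa_j|\langle v_i,v_j\rangle|^2$ and $2\kappa_i\kappa_j\le\kappa_i^2+\kappa_j^2$.
\end{proof}

\section{A Deterministic Potential}\label{sec:potential}

Fix a parameter $N\ge\max(n,3)$ and put $L=\log N$. No constant below depends on $N$, and we freely absorb constants into powers $N^C$. Define
\[
 \phi_z(t)=\log\det\big((A-z)^*(A-z)+\sigma^2t\big),\qquad \Phi(z)=\max_{t\ge1}\big(\phi_z(t)-t\big).
\]
The function $\phi_z$ is increasing and concave, and $\phi_z'(t)\le n/t$, so the maximum is attained at some $t_0\in[1,n]$. Let $k(z)$ be the largest $t$ with $\phi_z(t)-t=\Phi(z)-L$, and set
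\[
 \ell(z)=\sqrt{L/k(z)} .
\]
These functions are unchanged by $z\mapsto\bar z$ and by $A\mapsto A^\T$. Since $\phi_z$ increases, $k\ge t_0+L$. Since $\phi_z'-1\le-1/2$ for $t\ge2n$, we have $k\le2n+2L$. Consequently
\begin{equation}\label{eq:ell}
 \frac1{2\sqrt n}\le\ell\le1,\qquad \min(L,n)\le4n\ell^2,\qquad \min\Big(1,\frac L{\min(k,n)}\Big)\le4\ell^2 .
\end{equation}

The potential $\Phi$ bounds the characteristic polynomial, and it continues to do so if the variance of the noise is raised by a relative amount $\ell^2/2$.

\begin{lemma}[Second Moment of the Determinant]\label{lem:moment}
Let $\bW'$ have independent, centered, complex-valued entries with $\E|\bW'_{ab}|^2=\varsigma\in[1,1+\ell(z)^2/2]$. Then $\E|\det(z-A-\sigma\bW')|^2\le CN^2e^{\Phi(z)}$.
\end{lemma}
\begin{proof}
Expand the determinant in minors of $\bW'$. Distinct minors are orthogonal, and one of order $m$ has second moment $m!\,\varsigma^m$. Writing $e_j$ for the elementary symmetric functions of the eigenvalues of $(A-z)^*(A-z)$, the expectation equals
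\[
 \sum_m m!\,(\sigma^2\varsigma)^me_{n-m}=\int_0^\infty e^{\phi_z(\varsigma t)-t}\,dt\le\int_0^\infty e^{\phi_z(t)-t+\ell^2t/2}\,dt .
\]
We have $\phi_z(t)-t\le\Phi+1$ for all $t>0$. For $t\ge k$, concavity gives $\phi_z(t)-t\le\Phi-Lt/k$. In both cases $\phi_z(t)-t\le\Phi+1+L-\ell^2t$. The integral is thus at most $2eN\ell^{-2}e^{\Phi}$, and \eqref{eq:ell} finishes the proof.
\end{proof}

By Cauchy--Binet, $e^{\phi_z(t)}$ is a sum of squared moduli of polynomials in $z$. Hence $\Phi$ is continuous and subharmonic, and $\Phi(z)\le2n\log(1+|z|)+O(1)$. Its Riesz measure $\nu=\Delta\Phi/4\pi$ therefore has mass at most $n$, and the Hadamard representation \cite[Theorem 4.2]{HK} reads
\begin{equation}\label{eq:riesz}
 \Phi(z')-\Phi(z)=2\int\log\frac{|z'-\zeta|}{|z-\zeta|}\,d\nu(\zeta)\le2|z'-z|\,\cR(z),\qquad \cR(z):=\int\frac{d\nu(\zeta)}{|z-\zeta|}.
\end{equation}

\section{Angles Between Eigenvectors}\label{sec:angles}

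Let $\lambda\ne\lambda'$ be eigenvalues with unit eigenvectors $v,v'$. Let $\beta(\lambda,\lambda')$ be the modulus of the off-diagonal entry in a Schur form of the matrix restricted to the span of $v$ and $v'$. Thus $\beta=|\lambda-\lambda'|\cot\angle(v,v')$, and $\beta$ is at most the norm of the matrix. We measure how far a vector is from being real by $\omega(v)=\sin\angle(v,\bar v)$, which equals $\sqrt{1-|v^\T v|^2}$ for unit $v$. Then
\begin{equation}\label{eq:beta}
 |\langle v,v'\rangle|\le\frac{\beta(\lambda,\lambda')}{|\lambda-\lambda'|},\qquad
 \frac1{\omega(v)^2}=1+\frac{\beta(\bar\lambda,\lambda)^2}{4(\Im\lambda)^2},
\end{equation}
the second for nonreal eigenvalues of a real matrix. The goal of this section is the bound $\beta\le C\ell$.

\subsection{A Volume Estimate}

Fix $z\in\H^q$. Let $(\zeta_1,\dots,\zeta_{2q})$ be $(\bar z_1,z_1)$ if $q=1$, and $(z_2,z_1,\bar z_2,\bar z_1)$ if $q=2$. Let $g>0$ be the least distance between two of the $\zeta_b$. For $s\ge0$, let $\cV_s$ be the set of $x$ such that the $(z_a,x_a)$ are eigenpairs of some real matrix of norm at most $5$, and
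\[
 \beta(\zeta_1,\zeta_2)^2\ge\frac{s}{\min(k(z_1),n)} .
\]

\begin{lemma}[Volume of Eigenvectors]\label{lem:volume}
With the normalization of \eqref{eq:KR},
\[
 \int_{\cV_s}p(z,x)\,dx\le Ce^{-cs}\prod_ae^{-\Phi(z_a)}\times
 \begin{cases}N^4/\Im z_1&\text{if }q=1,\\ N^{12}g^{-60}&\text{if }q=2.\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Real Coordinates.} Multiplying $x_a$ by a nonzero scalar $\alpha$ preserves $\cV_s$ and multiplies $p$ by $|\alpha|^{-2n}$. So our integral is $(2\pi\log2)^{-q}$ times the integral of $p$ over all $x\in\cV_s\subset(\C^n)^q$ with $1\le\|x_a\|\le2$. Put
\[
 V=(\Re x_1,\Im x_1,\dots,\Re x_q,\Im x_q),\qquad \Gamma=V^\T V,\qquad
 \Lambda=\bigoplus_a\begin{pmatrix}\Re z_a&\Im z_a\\-\Im z_a&\Re z_a\end{pmatrix}.
\]
The eigenvalue equations become $\bX V=V\Lambda$, and the rows of $\bW V$ are independent $N(0,\Gamma)$ vectors. Hence
\[
 p=(2\pi\sigma^2)^{-nq}(\det\Gamma)^{-n/2}\exp\Big(-\frac{\|(AV-V\Lambda)\Gamma^{-1/2}\|_F^2}{2\sigma^2}\Big).
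\]

\step{Step 2: A Fixed Gram Matrix.} Let $\vartheta=e^{-1/n}$, and call $\Gamma$ \emph{close} to $\Gamma_0$ if $\vartheta\Gamma_0\preceq\Gamma\preceq\vartheta^{-1}\Gamma_0$. We claim that, for any $\Gamma_0\succ0$, the $V$ with $\Gamma$ close to $\Gamma_0$ contribute at most
\begin{equation}\label{eq:cell}
 CN^qe^{-cs}\prod_ae^{-\Phi(z_a)} .
\end{equation}
Substitute $V=U\Gamma_0^{1/2}$ and put $Z=\Gamma_0^{1/2}\Lambda\Gamma_0^{-1/2}$. Then $\vartheta\preceq U^\T U\preceq\vartheta^{-1}$ and
\[
 p\,dV\le C(2\pi\sigma^2)^{-nq}\exp\Big(-\frac{\vartheta\|AU-UZ\|_F^2}{2\sigma^2}\Big)\,dU .
\]
Take a Schur form $Z=OTO^*$ with $T_{bb}=\zeta_b$. Consider $\Lambda$ restricted to the sum of its eigenspaces for $\zeta_1$ and $\zeta_2$. Its squared Frobenius norm is $|\zeta_1|^2+|\zeta_2|^2+\beta^2\le50$ in the inner product $\Gamma$, and $|\zeta_1|^2+|\zeta_2|^2+|T_{12}|^2$ in the inner product $\Gamma_0$. The second is at least $\vartheta^2$ times the first, so
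\begin{equation}\label{eq:T12}
 |T_{12}|^2\ge\beta^2-100/n .
\end{equation}

Let $u_b$ be the columns of $UO$, and set
\[
 h_b=\sum_{a<b}T_{ab}u_a,\qquad B_b=A-\zeta_b,\qquad t_b=k(\zeta_b),\qquad H_b=B_b^*B_b+\sigma^2t_b .
\]
Completing the square in each term of $\|AU-UZ\|_F^2=\sum_b\|B_bu_b-h_b\|^2$ gives
\[
 \|AU-UZ\|_F^2=\cQ(U)+\sigma^2\sum_bt_b\Big(h_b^*(B_bB_b^*+\sigma^2t_b)^{-1}h_b-\|u_b\|^2\Big),
\]
where $\cQ(U)=\sum_b\|H_b^{1/2}(u_b-H_b^{-1}B_b^*h_b)\|^2$. Of the nonnegative terms in $h_b$ we keep only $b=2$, for which $h_2=T_{12}u_1$ and $t_2=k(z_1)$. We have $\|B_2\|\le6$, $\sigma^2\le1/n$ and $\vartheta\le\|u_b\|^2\le\vartheta^{-1}$, and also $t/(36+\sigma^2t)\ge\min(t,n)/37$. Together with \eqref{eq:T12}, this yields
\[
 \frac{\vartheta\|AU-UZ\|_F^2}{2\sigma^2}\ge\frac{\vartheta\,\cQ(U)}{2\sigma^2}+cs-C-\sum_ak(z_a).
\]

Regard $\cQ$ as a Hermitian form on $\C^{n\times2q}$. The map $U\mapsto UO$ is unitary, and the map $(u_b)\mapsto(u_b-H_b^{-1}B_b^*h_b)$ is unipotent. Therefore
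\[
 \det\cQ=\prod_b\det H_b=\prod_ae^{2\phi_{z_a}(k(z_a))}.
\]
On real $U$ the form is given by the matrix $(\cQ+\bar\cQ)/2$, whose determinant is at least $\det\cQ$ by concavity of $\log\det$. Integrating over all real $U$, we bound the contribution by $Ce^{-cs}\prod_a\exp\big(k(z_a)-\phi_{z_a}(k(z_a))\big)$. By the definition of $k$, this is \eqref{eq:cell}.

\step{Step 3: Averaging over Gram Matrices.} The measure $(\det\Gamma_0)^{-(2q+1)/2}d\Gamma_0$ on positive definite $2q\times2q$ matrices is invariant under congruence. So the matrices close to any given $\Gamma$ have measure at least $cn^{-q(2q+1)}$. By Fubini, our integral is at most \eqref{eq:cell} times $Cn^{q(2q+1)}$ times the measure of the set of $\Gamma_0$ that are close to an admissible $\Gamma$.

For admissible $\Gamma$ we have $c\le\|\Gamma\|\le C$. Moreover, the vectors $x_a,\bar x_a$ are eigenvectors of a matrix of norm at most $5$. Evaluating a Lagrange polynomial at that matrix shows that each term in a linear combination of them has norm at most $(10/g)^{2q-1}$ times the norm of the combination. Hence $\Gamma\succeq cg^{4q-2}$. For $q=2$, the measure in question is therefore at most $Cg^{-60}$. For $q=1$, integrating over the smaller eigenvalue of $\Gamma_0$ bounds it by $C\int_{cg^2}^\infty\mu^{-3/2}d\mu\le C/\Im z_1$.
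\end{proof}

\subsection{The Good Event}

Call an eigenvalue \emph{ill-conditioned} if it lies in $\H$ and $\kappa(\lambda)\ge1/\gamma$. The other eigenvalues in $\H$ contribute at most $n/\gamma$ to $\|S\|$. Discarding them is what keeps $\log(1/\gamma)$ out of our bounds.

\begin{proposition}[Ill-Conditioned Eigenvalues]\label{prop:good}
There are an absolute constant $K$ and an event $\cG\subset\cN$, determined by $\bX$, such that $\P[\cN\setminus\cG]\le C/N$ and the following hold on $\cG$.
\begin{enumerate}
\item[(i)] $\int_{|z|<60}|f(z)|^2e^{-\Phi(z)}dz\le N^3$.
\item[(ii)] Every ill-conditioned $\lambda$ has $\Im\lambda\ge N^{-K}$ and $|f'(\lambda)|^2\ge N^{-K}e^{\Phi(\lambda)}$.
\item[(iii)] If $\lambda$ is ill-conditioned, then $\beta(\lambda',\lambda)\le C\ell(\lambda)$ for $\lambda'=\bar\lambda$ and for every ill-conditioned $\lambda'\ne\lambda$.
\end{enumerate}
\end{proposition}

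\begin{proof}
We remove from $\cN$ finitely many events of probability at most $C/N$. Item (i) follows from Lemma \ref{lem:moment} and Markov's inequality.

\step{Step 1: An Upper Bound on $f'$.} Put $r(z)=N^{-5}(\Im z)^{1/6}$ and $\Omega=\{z\in\H:r(z)\cR(z)>1\}$. This set is open, because $\cR$ is lower semicontinuous. Integrating first in $\Re z$, we find
\[
 \int_\Omega\frac{dz}{\Im z}\le\int_\H\frac{r\,\cR}{\Im z}\,dz
 \le CN^{-5}\int\!\!\int_0^5y^{-5/6}\log\Big(2+\frac1{|y-\Im\zeta|}\Big)\,dy\,d\nu(\zeta)\le CnN^{-5}.
\]
By \eqref{eq:crude}, we may assume that $\Omega$ contains no ill-conditioned eigenvalue.

Let $\lambda$ be ill-conditioned, and write $y=\Im\lambda$ and $r=r(\lambda)$. By \eqref{eq:riesz}, $\Phi\le\Phi(\lambda)+4$ within distance $2r$ of $\lambda$. By (i) and the mean value inequality, $|f|^2\le CN^3r^{-2}e^{\Phi(\lambda)}$ within distance $r$. Let $\lambda''$ be a nearest other eigenvalue, at distance $d\le2y$. Apply the maximum principle on the disk of radius $r$ to $f(u)/((u-\lambda)(u-\lambda''))$ if $d\le r/2$, and to $f(u)/(u-\lambda)$ otherwise. In both cases,
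\begin{equation}\label{eq:fupper}
 |f'(\lambda)|^2\le CN^3d^2r^{-6}e^{\Phi(\lambda)}=CN^{33}\frac{d^2}{y}\,e^{\Phi(\lambda)}\le CN^{33}e^{\Phi(\lambda)} .
\end{equation}

\step{Step 2: A Lower Bound on $f'$.} Use \eqref{eq:KR} and Lemma \ref{lem:volume} with $q=1$ and $s=0$. The expected number, on $\cN$, of eigenvalues in $\H$ with $|f'(\lambda)|^2\le N^{-5}(\Im\lambda)^{1/2}e^{\Phi(\lambda)}$ is at most $CN^{-1}\int_\H(\Im z)^{-1/2}dz\le C/N$. So we may assume there are none. Comparing with \eqref{eq:fupper} gives $d^2\ge cN^{-38}y^{3/2}$. Since $d\le2y$, it follows that $y\ge cN^{-76}$, and then that $d\ge cN^{-76}$. This proves (ii).

\step{Step 3: Angles.} We now know that every ill-conditioned eigenvalue, and every pair of them, has $g\ge cN^{-76}$ and satisfies $|f'|^2\le CN^{33}e^\Phi$. By \eqref{eq:KR} and Lemma \ref{lem:volume}, the expected number, on $\cN$, of tuples with these two properties and with $\beta^2\ge s/\min(k(z_1),n)$ is at most $N^Ce^{-cs}$. This is at most $1/N$ when $s$ is a large constant times $L$. We may therefore assume that $\beta^2\le CL/\min(k(\lambda),n)$. Since also $\beta\le5$, item (iii) follows from \eqref{eq:ell}.
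\end{proof}

By \eqref{eq:beta}, on $\cG$ the eigenvector $v$ of an ill-conditioned $\lambda$ satisfies
\begin{equation}\label{eq:omega}
 \frac1{\omega(v)}\le C\Big(1+\frac{\ell(\lambda)}{\Im\lambda}\Big)\le N^C .
\end{equation}

\section{The Density of Overlaps}\label{sec:density}

Let $\cI$ be the set of indices of the ill-conditioned eigenvalues, and let $\H_0=\H\cap\{\Im z\ge N^{-K}\}$.

\begin{proposition}[Weighted Overlap Density]\label{prop:density}
For every Borel $\psi\ge0$,
\[
 \E\Big[\one_\cG\sum_{j\in\cI}\kappa_j^2\,\ell(\lambda_j)^2\psi(\lambda_j)\Big]\le\frac{CL^2}{\sigma^2}\int_{\H_0}\psi(z)\Big(1+\frac{\ell(z)}{\Im z}\Big)\,dz .
\]
\end{proposition}

The idea is to move the noise through a two-parameter family that preserves its law. An eigenvalue sweeps out area at a rate proportional to its overlap. On the other hand, as long as the parameters are of size $\ell$, the next lemma shows that no point is covered many times.

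\begin{lemma}[Transversal Zeros]\label{lem:bezout}
Let $F$ be holomorphic near $\{u\in\C^2:|u_1|,|u_2|\le4\}$, with $|F|\le M$ on this set. View its restriction to $\R^2$ as a map into $\C=\R^2$. The number of zeros in $[-1,1]^2$ at which $\smin(DF)\ge\eta$ is at most $C\log^2(2+M/\eta)$.
\end{lemma}
\begin{proof}
Normalize $M=1$. By Cauchy's estimates, on $[-2,2]^2$ the first and second derivatives of $F$ are bounded by $C$, and the Taylor polynomial $F_d$ of degree $d$ satisfies $\|F-F_d\|_{C^1}\le C(2/3)^d$. We may assume $\eta\le C$.

Take $r=c\eta\le1$ so small that $\|DF(u)-DF(u_0)\|\le\eta/4$ on the ball of radius $r$ about each counted zero $u_0$. This ball then contains no other zero, so the open balls of radius $r/2$ are disjoint. Choose $d\le C\log(2+1/\eta)$ with $\|F-F_d\|_{C^1}<\eta r/4$. On the closed ball of radius $r/2$, the map $u\mapsto u-DF(u_0)^{-1}F_d(u)$ is a $\frac12$-contraction, and it moves $u_0$ by less than $r/4$. So $F_d$ has a nondegenerate zero in the open ball. By B\'ezout's inequality, two real polynomials of degree at most $d$ in two variables have at most $d^2$ nondegenerate common zeros.
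\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $\bW_0,\bW_1,\bW_2$ be independent copies of $\bW$. For $\tau\in\C^2$ with $|\tau_1|,|\tau_2|\le1/4$, set
\[
 \bX_\tau=A+\sigma\Big(\sqrt{1-\tau_1^2-\tau_2^2}\;\bW_0+\tau_1\bW_1+\tau_2\bW_2\Big),\qquad f_\tau(z)=\det(z-\bX_\tau).
\]

\step{Step 1: Each Point Is Covered Few Times.} Fix $z$ and write $\ell=\ell(z)$. If $|\tau_1|,|\tau_2|\le\ell/4$, the entries of the noise have second moment in $[1,1+\ell^2/4]$, so Lemma \ref{lem:moment} applies. By the mean value inequality, the supremum $M$ of $|f_\tau(z)|$ over $|\tau_1|,|\tau_2|\le\ell/8$ satisfies $\E M^2\le CN^2e^{\Phi(z)}$.

Let $C_1$ be a constant to be fixed below. Let $m(z)$ be the number of $\tau$ in the real square $\square_z=[-\ell/32,\ell/32]^2$ such that
\begin{equation}\label{eq:transversal}
 f_\tau(z)=0\qquad\text{and}\qquad\smin(D_\tau f_\tau(z))\ge N^{-C_1}e^{\Phi(z)/2}.
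\end{equation}
Apply Lemma \ref{lem:bezout} with $\tau=\ell u/32$. By \eqref{eq:ell}, we obtain
\[
 \E\,m(z)\le C\,\E\log^2\big(2+N^CMe^{-\Phi(z)/2}\big)\le CL^2 .
\]

\step{Step 2: Eigenvalues Sweep Out Area.} Fix a real $\tau$. The coefficients of $\bW_0,\bW_1,\bW_2$ form a unit vector. Its two partial derivatives are orthogonal to it and have Gram matrix $\Upsilon\succeq I$. Hence $\bX_\tau$ has the law of $\bX$ and is independent of $(\partial_1\bX_\tau,\partial_2\bX_\tau)$.

Condition on $\bX_\tau$, and consider an eigenvalue $\lambda$ with unit eigenvectors $v,w$ chosen so that $w^*v=1/\kappa$. Then $\partial_a\lambda=\kappa\,w^*(\partial_a\bX_\tau)v$. The Gaussian variable $\xi=w^*\bW v$ has $\E|\xi|^2=1$ and $|\E\xi^2|=|w^\T w||v^\T v|\le|v^\T v|$. Its covariance $\Sigma$, as a vector in $\R^2$, has eigenvalues $(1\pm|\E\xi^2|)/2$. So both $\det\Sigma$ and $\smin(\Sigma)$ are at least $\omega(v)^2/4$. The real $2\times2$ matrix $D_\tau\lambda$ has the law of $\sigma\kappa\,\Sigma^{1/2}\boldsymbol{Y}\Upsilon^{1/2}$, with $\boldsymbol{Y}$ a standard Gaussian matrix. Since $\smin(\boldsymbol Y)\ge1$ with probability $c$, with at least this conditional probability we have
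\begin{equation}\label{eq:speed}
 \smin(D_\tau\lambda)\ge\sigma\kappa\,\omega(v)/2,\qquad|\det D_\tau\lambda|\ge\sigma^2\kappa^2\omega(v)/2 .
\end{equation}

Call $(\tau,\lambda)$ \emph{useful} if $\cG$ holds for $\bX_\tau$, the eigenvalue $\lambda$ of $\bX_\tau$ is ill-conditioned, $\tau\in\square_\lambda$, and \eqref{eq:speed} holds. At $z=\lambda$ we have $D_\tau f_\tau(z)=-f_\tau'(\lambda)D_\tau\lambda$, and $\sigma\kappa\ge n^{-1/2}$. So by Proposition \ref{prop:good}(ii) and \eqref{eq:omega}, a useful pair satisfies \eqref{eq:transversal} for a suitable absolute $C_1$.

\step{Step 3: Conclusion.} Simple eigenvalues are locally smooth functions of $\tau$. For Borel $\chi\ge0$, the area formula therefore gives
\[
 \int\sum_{\lambda:\,(\tau,\lambda)\text{ useful}}\chi(\lambda)\,|\det D_\tau\lambda|\,d\tau\le\int_{\H_0}\chi(z)\,m(z)\,dz .
\]
Take expectations. The square $\square_\lambda$ has area $c\,\ell(\lambda)^2$, so Steps 1 and 2 give
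\[
 c\sigma^2\,\E\Big[\one_\cG\sum_{j\in\cI}\chi(\lambda_j)\,\ell(\lambda_j)^2\kappa_j^2\,\omega(v_j)\Big]\le CL^2\int_{\H_0}\chi(z)\,dz .
\]
Now take $\chi=\psi\cdot(1+\ell/\Im z)$ and use \eqref{eq:omega}.
\end{proof}

\section{Upper Bound on the Eigenvector Condition Number}\label{sec:upper}

It remains to count the eigenvalues near a given one. For $\rho>0$, define
\[
 \cJ_\rho(z)=\int\log_+\frac{3\rho}{|z-\zeta|}\,d\nu(\zeta).
\]
Since $\nu$ has mass at most $n$,
\begin{equation}\label{eq:J}
 \int_\C\cJ_\rho\,dz\le Cn\rho^2,\qquad\int_\R\cJ_\rho(x+iy)\,dx\le Cn\rho\quad\text{for every }y .
\end{equation}

\begin{lemma}[Local Eigenvalue Count]\label{lem:jensen}
On $\cG$, if $\lambda$ is ill-conditioned and $\ell(\lambda)\le\rho\le16$, then at most $C(\cJ_\rho(\lambda)+n\ell(\lambda)^2)$ eigenvalues lie within distance $\rho$ of $\lambda$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:good}(i), there is $R\in[2\rho,3\rho]$ such that $|f|^2e^{-\Phi}$ has mean at most $N^3/\rho^2\le N^C$ on the circle $|u-\lambda|=R$. By \eqref{eq:riesz}, the mean of $\Phi/2$ on this circle is at most $\Phi(\lambda)/2+\cJ_\rho(\lambda)$. By concavity of the logarithm, the mean of $\log|f|$ is then at most $\Phi(\lambda)/2+\cJ_\rho(\lambda)+CL$. Jensen's formula for $f(u)/(u-\lambda)$ and Proposition \ref{prop:good}(ii) give
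\[
 \sum_{\lambda_i\ne\lambda}\log_+\frac R{|\lambda_i-\lambda|}\le\frac{\Phi(\lambda)}2+\cJ_\rho(\lambda)+CL-\log\big(R|f'(\lambda)|\big)\le\cJ_\rho(\lambda)+CL .
\]
So the count is at most $C(\cJ_\rho(\lambda)+L)$. It is also at most $n$, and $\min(L,n)\le4n\ell^2$ by \eqref{eq:ell}.
\end{proof}

\begin{restatement}
With probability at least $1-\eps-e^{-2n}$, we have $\kappa_V(\bX)\le C\eps^{-1}(n/\gamma)\log^2(n/\eps)$.
\end{restatement}

\begin{proof}
Work on $\cG$ and let $j\in\cI$. By \eqref{eq:beta} and Proposition \ref{prop:good}(iii),
\[
 |\langle v_i,v_j\rangle|\le C\min\Big(1,\frac{\ell(\lambda_j)}{|\lambda_i-\lambda_j|}\Big)\qquad\text{for all }i\in\cI .
\]
Group the $\lambda_i$ dyadically by their distance from $\lambda_j$ and apply Lemma \ref{lem:jensen}. This gives
\[
 \sum_{i\in\cI}|\langle v_i,v_j\rangle|^2\le C\ell(\lambda_j)^2\psi(\lambda_j),\qquad
 \psi(z):=n+\sum_{\rho}\rho^{-2}\cJ_\rho(z),
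\]
where $\rho$ runs over the powers of two in $[\ell(z),16]$. By \eqref{eq:ell}, at most $CL$ values of $\rho$ occur as $z$ varies. Using $\ell(z)\le\rho$, the bounds \eqref{eq:J}, and $\int_{N^{-K}}^5dy/y\le CL$, we get
\[
 \int_{\H_0}\psi\cdot\Big(1+\frac\ell{\Im z}\Big)dz\le CnL+\sum_\rho\int_{\H_0}\Big(\frac1{\rho^2}+\frac1{\rho\,\Im z}\Big)\cJ_\rho\,dz\le CnL^2 .
\]
Lemma \ref{lem:S} and Proposition \ref{prop:density} now yield
\[
 \E\big[\one_\cG\|S_\cI\|^2\big]\le\frac{CnL^4}{\sigma^2}=\frac{Cn^2L^4}{\gamma^2}.
\]

The conjugates of the ill-conditioned eigenvalues contribute $\overline{S_\cI}$ to $S(\bX)$. Every remaining eigenvalue is real or has $\kappa_i<1/\gamma$. By \eqref{eq:real}, these contribute at most $6n/\gamma$ in expectation on $\cN$. Hence $\E[\one_\cG\|S(\bX)\|]\le CL^2n/\gamma$.

The same argument applies to $\bX^\T$, with the same event $\cN$. Choose $N=C_0n/\eps$ with $C_0$ a large constant. Markov's inequality and Lemma \ref{lem:S} complete the proof.
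\end{proof}

\section{Conditioning on an Eigenpair}\label{sec:palm}

Both proofs in this section use the following reduction. Let $Y$ be invertible and let $U$ have one or two orthonormal columns. Let the columns of $Q$ be an orthonormal basis for the orthogonal complement of $Y(U^\perp)$, and put $\Xi=Q^*YU$. Since $Q^*Y=\Xi U^*$,
\begin{equation}\label{eq:column}
 U^*Y^{-1}=\Xi^{-1}Q^*\qquad\text{and}\qquad|\det Y|=D\,|\det\Xi|,
\end{equation}
where $Q$ and $D$ depend only on the restriction of $Y$ to $U^\perp$.

\subsection{Proof of Theorem \ref{thm:kappai}}

Let $t\ge C_2/\gamma$, with $C_2$ a large constant. Let $\cG'$ be the intersection of $\cG$ with the corresponding event for $\bX^\T$. We bound the expected number, on $\cG'$, of eigenvalues with $\kappa>t$. By symmetry we may ignore the lower half plane.

\step{Step 1: Real Eigenvalues.} Condition on a real eigenpair $(z,v)$. In an orthonormal basis beginning with $v$,
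\begin{equation}\label{eq:schur}
 \bX=\begin{pmatrix}z&b^*\\0&\bX'\end{pmatrix},
\end{equation}
where $\bX'$ is independent of $b$ and is a deterministic matrix plus $\sigma$ times a standard Gaussian one. Apply \eqref{eq:column} with $Y=z-\bX'$ and $U=b/\|b\|$. Then $|f'(z)|=D|\Xi|$ and $\kappa^2=1+\|b\|^2/\Xi^2$. Given $b$ and $\bX'|_{U^\perp}$, the scalar $\Xi$ is Gaussian with variance $\sigma^2$. So if $\|b\|\le5$,
\[
 \E\big[|\Xi|\,\one_{\kappa>t}\big]\le\frac{C\|b\|^2}{\sigma t^2}\le\frac C{\sigma t^2}\,\E\big[|\Xi|\,\kappa\big].
\]
By the Kac--Rice formula and \eqref{eq:real}, the expected number is at most $Cn^{3/2}/(\gamma t)^2$.

\step{Step 2: Eigenvalues with $0<\Im\lambda\le\ell(\lambda)$.} Apply Proposition \ref{prop:density} with $\psi=\ell^{-2}\one_{\Im z\le\ell}$, and recall that $1/\ell\le2\sqrt n$. The expected number is at most $CL^3\sqrt n/(\sigma t)^2=CL^3n^{3/2}/(\gamma t)^2$.

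\step{Step 3: Eigenvalues with $\Im\lambda>\ell(\lambda)$.} By \eqref{eq:omega} for $\bX$ and $\bX^\T$, these have $\omega(v),\omega(w)\ge c$. Condition on such a pair $(z,v)$. In a real orthonormal basis adapted to the span of $\Re v$ and $\Im v$, we have $\bX=\left(\begin{smallmatrix}Z&B\\0&\bX'\end{smallmatrix}\right)$. Here $Z$ is determined, and $\bX'$ is again Gaussian and independent of $B$. Fix $B$ with $\|B\|\le5$. Formula \eqref{eq:KR} weights the law of $\bX'$ by $|\det Y|^2$, where $Y=z-\bX'$.

The left eigenvector dual to $v$ has the form $(w_0,x)$, where $\|w_0\|=1/\omega(v)\le C$ and $x=Y^{-*}b$ with $b=B^\T w_0$. If $\kappa>t$ and $\omega(w)\ge c$, then $\|x\|\ge t/2$ and $\omega(x)\ge c/2$, because $C_2$ is large. In particular $n\ge4$. Choose two real orthonormal columns $U$ whose span contains $\Re b$ and $\Im b$, and put $F=Y^{-*}U$. Then $x=Fa$ with $\|a\|\le C$. For a small constant $c_1$, one of two cases occurs.

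\begin{itemize}
\item \emph{$\smin(F)\ge c_1t$.} By \eqref{eq:column}, $|\det\Xi|^2\le(c_1t)^{-4}$. On the other hand, given $Y|_{U^\perp}$, the part of $\det\Xi$ that is quadratic in the noise shows that $\E|\det\Xi|^2\ge2\sigma^4$. So this case has weighted probability at most $C(\sigma t)^{-4}$.

\item \emph{$\smin(F)<c_1t$.} The longer column of $F$ has norm at least $ct$. Both it and $x$ are within angle $Cc_1$ of the top left singular vector of $F$, so this column also has $\omega\ge c$. Apply \eqref{eq:column} to the corresponding single column $u$ of $U$. We get $|\Xi|\le C/t$ and $\omega(Q)\ge c$. Given $Y|_{u^\perp}$ with $\omega(Q)\ge c$, the scalar $\Xi$ has planar density at most $C/\sigma^2$, and $\E|\Xi|^2\ge\sigma^2$. A union bound over the two columns again gives weighted probability at most $C(\sigma t)^{-4}$.
\end{itemize}

The Kac--Rice measure has total mass at most $n$, so the expected number is at most $Cn(\sigma t)^{-4}=Cn^3/(\gamma t)^4$.

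\medskip
Taking $N=C_0n/\eps$ and $t=C\eps^{-1/2}L^{3/2}n^{3/4}/\gamma$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:complex}}

Here $\bW$ has standard complex Gaussian entries. We quote three facts:
\begin{itemize}
\item $\P[\|\bG_n\|>5]\le e^{-2n}$ \cite[Lemma 2.2]{BKMS}, and $\|\bX\|<4$ outside this event;
\item $\E\sum_{|\lambda_i|<4}\kappa_i^2\le16n^2/\gamma^2$ \cite[Theorem 1.5]{BKMS};
\item $\P[\min_{i\ne j}|\lambda_i-\lambda_j|<s]\le42(n/\gamma)^{16/5}s^{6/5}+2e^{-2n}$ \cite[Corollary 3.7]{BGKS19}.
\end{itemize}
Fix $s=c(\eps\gamma/n)^3$, so that the first term in the last bound is at most $\eps/2$.

Condition on an eigenpair $(\lambda_i,v_i)=(z,v)$ and write $\bX$ as in \eqref{eq:schur}. Fix $b$ with $\|b\|\le4$. Let $\tilde\P$ be the law of $\bX'$ weighted by $|\det(z-\bX')|^2$, and let $P_j'$ be the spectral projectors of $\bX'$. The residue of $v^*(\zeta-\bX)^{-1}$ at $\zeta=\lambda_j$ gives
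\begin{equation}\label{eq:residue}
 \kappa_j|\langle v_i,v_j\rangle|=\frac{\|b^*P_j'\|}{|\lambda_j-z|}\qquad(j\ne i).
\end{equation}

Fix $\zeta$, and apply \eqref{eq:column} with $Y=\zeta-\bX'$ and $U=b/\|b\|$. Condition on $\bX'|_{U^\perp}$ and on the component of $\bX'U$ orthogonal to $Q$. What remains is one standard complex Gaussian $\xi$, with $\Xi=\Xi_0+\sigma\xi$ and $\det(z-\bX')=a_0+a_1\xi$. Under $\tilde\P$, its density is
\[
 \frac{|a_0+a_1\xi|^2}{|a_0|^2+|a_1|^2}\cdot\frac{e^{-|\xi|^2}}\pi\le\frac{(1+|\xi|^2)e^{-|\xi|^2}}\pi\le\frac1\pi .
\]
Hence $\tilde\P[\|b^*(\zeta-\bX')^{-1}\|\ge1/\eta]\le16\eta^2/\sigma^2$.

As $\eta\to0$, the set of such $\zeta$ contains disks of radius $(1-o(1))\eta\|b^*P_j'\|$ about the $\lambda_j$. Integrate against $|\zeta-z|^{-2}$ over $s<|\zeta-z|<8$, and apply Fatou's lemma and \eqref{eq:residue}. This gives
\[
 \tilde\E\sum_{j:\,s<|\lambda_j-z|<8}\kappa_j^2|\langle v_i,v_j\rangle|^2\le\frac{32\log(8/s)}{\sigma^2}.
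\]
The Kac--Rice measure has total mass $n$. Summing over $i$ and adding the diagonal terms, we conclude from Lemma \ref{lem:S} that $\|S(\bX)\|^2$ has expectation at most $C(n/\gamma)^2\log(8/s)$ on the event that $\|\bG_n\|\le5$ and all gaps exceed $s$. The same holds for $\bX^\T$. Markov's inequality and Lemma \ref{lem:S} finish the proof.\qed

\section{Lower Bound on the Eigenvector Condition Number}\label{sec:lower}

We construct a matrix for which one entry of the resolvent has on the order of $n$ poles, with residues of size about $1/\gamma$. This suffices for the following reason. Let $P_i$ be the spectral projectors and let $x,y$ be unit vectors. For any diagonalizing $V$, Cauchy--Schwarz gives $\sum_i|x^*P_iy|\le\|V^*x\|\|V^{-1}y\|$. Hence
\begin{equation}\label{eq:residues}
 \kappa_V\ge\sum_i|x^*P_iy| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By scaling, it is enough to find $A$ with $\|A\|\le3$ that works for $2^{-n/4}\le\gamma\le3n^{-2}$. The argument is the same for real and complex noise. We will choose a small constant $\delta\le1/4$, on which $C$ and $c$ do not depend. Terms $o(1)$ tend to zero as $n\to\infty$ with $\delta$ fixed.

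\step{Step 1: The Matrix.} Put
\[
 m=\lfloor\sqrt{n/8}\rfloor,\qquad s=\frac1{4m},\qquad\rho=\delta s,\qquad r=n-4m^2\ge n/2 .
\]
Let $\mathcal D$ be the grid of $m^2$ points $i/8+s(j+ij')$, with $0\le j,j'<m$. Choose a real matrix $D$ and a real vector $b$ which, in some orthonormal basis of $\C^{4m^2}$, are the direct sums over $d\in\mathcal D\cup\bar{\mathcal D}$ of
\[
 \begin{pmatrix}d&1\\0&d\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0\\\delta\rho^2\end{pmatrix}.
\]
This is possible because the blocks come in conjugate pairs. In this basis, $(z-D)^{-1}b$ has coordinates $\delta\rho^2/(z-d)^2$ and $\delta\rho^2/(z-d)$. Let $J$ be the $r\times r$ nilpotent Jordan block, with ones above the diagonal, and set
\[
 A=\begin{pmatrix}J&0\\be_1^\T&D\end{pmatrix}.
\]
Then $\|A\|\le3$. For large $n$, the disks of radius $2\rho$ about the points of $\mathcal D$ lie in $\{0<|z|\le1/2\}$.

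\step{Step 2: A Scalar Reduction.} Define
\[
 a(z)=(1,z,\dots,z^{r-1},0,\dots,0)^\T,\qquad\tilde a(z)=(z^{r-1},\dots,z,1,0,\dots,0)^\T,
\]
and $u(z)=a(z)+(0,(z-D)^{-1}b)$. Direct computation gives
\[
 (z-A)^{-1}=z^{-r}u\,\tilde a^\T+R_0,\qquad R_0=(-T)\oplus(z-D)^{-1},
\]
where $T_{jj'}=z^{j-j'-1}$ for $j>j'$ and $T_{jj'}=0$ otherwise. Note that $e_1^\T R_0=0$ and $R_0e_r=0$.

Let $x=(z-\bX)^{-1}e_r$ and $h(z)=e_1^\T x$. From $x=(z-A)^{-1}(e_r+\sigma\bW x)$ we get
\[
 (I-\sigma R_0\bW)x=z^{-r}(1+\sigma\tilde a^\T\bW x)\,u .
\]
Taking first coordinates shows that the scalar in front of $u$ equals $h$. Therefore
\[
 1/h(z)=z^r-\sigma\,\tilde a^\T\bW(I-\sigma R_0\bW)^{-1}u .
\]
On the circles $|z-d|=\rho$ we have $\|u\|,\|\tilde a\|\le C$, $\|R_0\|\le C\rho^{-2}$ and $|z|^r/\sigma=o(1)$. On the event $\|\bG_n\|\le5$ we also have $\|\bW\|\le5\sqrt n$ and $\|\sigma R_0\bW\|\le C\delta^{-4}/n$. So on this event, uniformly on the circles,
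\begin{equation}\label{eq:grushin}
 -\frac1{\sigma h(z)}=\tilde a(z)^\T\bW u(z)+o(1).
\end{equation}

\step{Step 3: One Circle.} Fix $d\in\mathcal D$, and let $e_d$ be the first basis vector of its block. On the annulus $\rho/2\le|z-d|\le2\rho$,
\[
 \Big\|u(z)-a(d)-\frac{\delta\rho^2}{(z-d)^2}\,e_d\Big\|\le C\big(\rho+\delta\rho^2s^{-2}+m\delta\rho\big)\le C\delta^2
\]
for large $n$. The three terms come from the variation of $a$, the other double poles, and the simple poles. Also $\|\tilde a(z)-\tilde a(d)\|\le C\rho$. Hence
\[
 \tilde a(z)^\T\bW u(z)=\alpha+\alpha'\frac{\delta\rho^2}{(z-d)^2}+\mathcal E(z),\qquad\alpha=\tilde a(d)^\T\bW a(d),\quad\alpha'=\tilde a(d)^\T\bW e_d,
\]
where $\mathcal E$ is holomorphic on the annulus and $\E|\mathcal E(z)|^2\le C\delta^4$ there. By the mean value inequality, $\E\sup_{|z-d|=\rho}|\mathcal E|^2\le C\delta^4$. The variables $\alpha,\alpha'$ are centered Gaussians with second moments in $[1,C]$. So with probability at least $0.999$,
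\[
 c\le|\alpha|,|\alpha'|\le C\qquad\text{and}\qquad\sup_{|z-d|=\rho}|\mathcal E|\le C\delta^2 .
\]
Call $d$ \emph{good} in this case. For good $d$ and $z=d+\rho e^{i\theta}$, \eqref{eq:grushin} gives
\[
 -\sigma h(z)=\frac1\alpha-\frac{\delta\alpha'}{\alpha^2}e^{-2i\theta}+O(\delta^2).
\]
If $\delta$ is small enough, the residue theorem then yields
\[
 \sum_{|\lambda_i-d|<\rho}|e_1^\T P_ie_r|\ge\Big|\frac1{2\pi i}\oint_{|z-d|=\rho}h(z)\frac{z-d}\rho\,dz\Big|
 =\frac\rho{2\pi}\Big|\int_0^{2\pi}h\,e^{2i\theta}d\theta\Big|\ge\frac{c\delta\rho}\sigma .
\]

\step{Step 4: Conclusion.} By Markov's inequality, at least half of the points of $\mathcal D$ are good with probability at least $0.998$. The disks are disjoint, so \eqref{eq:residues} gives
\[
 \kappa_V(\bX)\ge c\,m^2\delta\rho/\sigma\ge c\delta^2n/\gamma
\]
with probability at least $0.998-e^{-2n}$.
\end{proof}

\section{Further Questions}\label{sec:questions}

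We expect the lower bound to be the truth.

\begin{conjecture}
Theorem \ref{thm:main} holds without the logarithmic factor.
\end{conjecture}

A proof would have to go beyond \eqref{eq:intro}. For the Ginibre matrix itself, each dyadic range of distances $|\lambda_i-\lambda_j|$ should contribute about $n^2$ to its right side.

Lemma \ref{lem:moment} holds for any independent centered entries of equal variance. In contrast, Lemma \ref{lem:volume} and Proposition \ref{prop:density} use the Gaussian law in an essential way.

\begin{problem}
Does a bound $\kappa_V\le n^{1+o(1)}/\gamma$ hold for perturbations with independent real entries of bounded density, under the assumptions of \cite{BGKS20} and suitable moment conditions?
\end{problem}

Finally, Theorem \ref{thm:lower} concerns small Gaussian perturbations only. It leaves open the order of $\kappa_V$ when $\gamma$ is constant, and the best dependence on $n$ in Corollary \ref{cor:davies}, where $E$ may be adapted to $A$.

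\end{document}
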